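\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\O{\mathcal{O}}
\def\n{\mathfrak{n}}
\def\dd{\mathrm{d}}
\def\tor{\mathrm{tor}}

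\title[Geometric torsion by length and area]{A length--area proof of the geometric torsion conjecture for abelian varieties with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bakker and Tsimerman bounded the torsion of a nonisotrivial family of abelian varieties with real multiplication over a complex curve in terms of the dimension $n$ and the genus of the curve. We give a short elementary proof of their theorem. It shows that over a $d$-gonal curve there are fewer than $e^{338nd}$ torsion sections, whatever the field of multiplication. A length--area argument produces one monodromy element which is not unipotent and has bounded trace, and the torsion sections are among its fixed points. No moduli space, compactification or height is used.
\end{abstract}

\maketitle

\section*{Statement of Results}

The theorems of Mazur \cite{mazur} and Merel \cite{merel} bound the rational torsion of an elliptic curve over a number field by a function of the degree of the field. The geometric torsion conjecture is the corresponding assertion for abelian varieties of any dimension over the function field of a curve.

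Let $C$ be a smooth connected projective complex curve. By a \emph{family} $A/C$ we mean an abelian scheme over a dense Zariski open subset of $C$, so that arbitrary bad reduction is allowed, and $A(C)$ denotes its group of rational sections. The family is \emph{isotrivial} if its general fibers are isomorphic to one another. An $n$-dimensional family has \emph{real multiplication} if $\End(A)\otimes\Q$ contains, as a unital subring, a totally real field $F$ of degree $n$.

\begin{theorem*}[Bakker--Tsimerman \cite{BT}]
Let $A/C$ be a nonisotrivial $n$-dimensional family with real multiplication by the ring of integers $\O_F$. Then $A(C)_\tor$ is killed by a positive integer depending only on $n$ and the genus of $C$. It is also killed by a positive integer depending only on $F$ and the gonality of $C$.
\end{theorem*}

The purpose of this paper is to give a simple proof. Both assertions will follow from a single estimate, which does not require the maximal order to act.

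\begin{introthm}\label{main}
Suppose $C$ has a map of degree $d\geq 1$ to $\P^1$. Then every nonisotrivial $n$-dimensional family $A/C$ with real multiplication satisfies
\[|A(C)_\tor|<e^{338nd}.\]
\end{introthm}

By Riemann--Roch we may take $d\leq g+1$ on a curve of genus $g$, which gives the main theorem of \cite{BT}:

\begin{introcor}\label{genus}
If $C$ has genus $g$ and $A/C$ is as in Theorem \ref{main}, then $A(C)_\tor\subset A(C)[N]$ for $N=\lfloor e^{338n(g+1)}\rfloor!$.
\end{introcor}

We also recover the statement in \cite{BT} about curves in the torsion covers $X_1(\n)$ of a Hilbert modular variety.

\begin{introthm}\label{modular}
Let $F$ be totally real of degree $n$, and let $\n\subset\O_F$ be a nonzero ideal. If a $d$-gonal curve has a nonconstant map to the Baily--Borel compactification $X_1(\n)^*$, then $\Nm(\n)<e^{338nd}$.
\end{introthm}

The idea is as follows. Torsion sections are fixed by monodromy, and a nonunipotent monodromy element $\gamma\in\SL_2(F)$ fixes exactly $|\Nm(2-\tr\gamma)|$ torsion points of a fiber. It is therefore enough to find one such $\gamma$ which moves some point of $\H^n$ a bounded distance. We pull back the hyperbolic metric to $C$ by the period map. The area of $C$ and the number of bad fibers can be arbitrarily large, and we make no attempt to control them. Instead we use the map to $\P^1$ to cut out a piece $\Omega\subset C$ whose area is bounded, but exceeds $n$ times its perimeter. The upper bound shows that every period over $\Omega$ is moved a bounded distance by some nontrivial monodromy element of $\Omega$. If all such elements were unipotent, the monodromy of $\Omega$ would preserve a line, and Stokes' theorem would contradict the lower bound.

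The closest earlier work is \cite{BT}, and two ideas are taken from there: large torsion forces nonunipotent elements to have large displacement \cite[\S3]{BT}, and a curve cannot remain inside a cusp \cite[\S5]{BT}. The proof in \cite{BT} goes through toroidal compactifications, Lelong numbers along the boundary, estimates for the depths of the cusps, and volume inequalities of Hwang and To. For gonality it also modifies the metric at the cusps, which introduces the dependence on $F$. Memariansorkhabi \cite{mem} has extended the genus statement to bases of higher dimension, using the boundary estimate of \cite{BT} and a monodromy argument to show that subvarieties meet the thick part. The analytic tools needed below are the Schwarz lemma, the open mapping theorem, Stokes' theorem and the coarea formula.

The geometric torsion conjecture itself is now a theorem of Looper and Yap \cite{LY}, with a bound depending on dimension and gonality. Their proof uses heights, equidistribution and ultrafilters. Gao and Gu \cite{GG} gave an effective proof by Diophantine approximation with adelic line bundles, and Huang \cite{huang} treated everywhere good reduction by differential algebra. Thus the existence of a bound depending only on $n$ and $d$ is known, and our contribution is the proof and the resulting explicit estimate. Together \cite{GG,huang} give a bound polynomial in the genus, which is better than Corollary \ref{genus} for large $g$. Our argument is confined to real multiplication, and we do not address the theorems of \cite{BT} on ampleness and entire curves.

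The individual techniques are classical. The length--area method is that of Ahlfors \cite{ahlfors}, and the choice of an extremal scale is in the spirit of Brody's lemma \cite{brody}. Pushing area forward to the sphere underlies the eigenvalue bounds of Li--Yau \cite{liyau} and Korevaar \cite{korevaar}, the first of which Abramovich \cite{abr} applied to the gonality of modular curves. Hwang and To \cite{HT} bounded the injectivity radius of a compact Riemann surface by its gonality, and Proposition \ref{element} is an analog of their result which allows cusps. In Section \ref{monodromy} we use the standard proof of the linear isoperimetric inequality in $\H$, the slicing of balls familiar from systolic geometry \cite{gromov}, and the usual connectedness argument from the thick--thin decomposition.

\subsection*{Outline}
Section \ref{periods} recalls the period map of a family with real multiplication. In Section \ref{subsurfaces} we construct the piece $\Omega$, and in Section \ref{monodromy} we find a nonunipotent element of small displacement in its monodromy. Section \ref{torsion} deduces Theorems \ref{main} and \ref{modular}.

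\section{Period maps to $\H^n$}\label{periods}

\subsection*{Metric geometry}
Give the upper half-plane $\H$ the metric $|\dd z|/\Imag z$, and for $z,w\in\H^n$ put
\[\dist(z,w)=\sum_{i=1}^n\dist_\H(z_i,w_i).\]
Let $F$ be a totally real field with real embeddings $\sigma_1,\dots,\sigma_n$, and let $V$ be a two-dimensional $F$-vector space. Then $V\otimes_\Q\R$ is the direct sum of the planes $V_i=V\otimes_{F,\sigma_i}\R$. A choice of basis in each $V_i$ embeds $\SL_F(V)$ in $\SL_2(\R)^n$, and so makes it act isometrically on $\H^n$.

An element $\gamma\in\SL_F(V)$ is unipotent exactly when its trace $\tr\gamma\in F$ equals $2$. By the Cartan decomposition, an element of $\SL_2(\R)$ which moves a point of $\H$ a distance $s$ has a conjugate of operator norm $e^{s/2}$. Its trace $T$ therefore satisfies $|2-T|\leq 2+2e^{s/2}\leq 4e^{s/2}$. Multiplying over the embeddings gives
\begin{equation}\label{trace}
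|\Nm(2-\tr\gamma)|\leq 4^n e^{\dist(z,\gamma z)/2}\qquad\text{for all }z\in\H^n.
\end{equation}

\begin{definition}
Let $U\subset C$ be the complement of a finite set, whose points we call punctures. A \emph{period map} on $U$ consists of a group $\Gamma\subset\SL_F(V)$ preserving a full $\Z$-lattice $\Lambda\subset V$, a connected Galois covering $\widehat U\to U$ with deck group $\Gamma$, and a $\Gamma$-equivariant holomorphic map
\[\tau=(\tau_1,\dots,\tau_n):\widehat U\to\H^n.\]
\end{definition}

Since $\Gamma$ preserves $\Lambda$, it is discrete in $\SL_2(\R)^n$ and acts properly discontinuously on $\H^n$. The conformal length elements
\[\lambda_i=\frac{|\dd\tau_i|}{\Imag\tau_i},\qquad \lambda=\lambda_1+\dots+\lambda_n\]
descend to $U$, and we write $\lambda_i^2$ and $\lambda^2$ for their area forms. \emph{Lengths and areas on $U$ and $\widehat U$ are always measured with $\lambda$.} If $\tau$ is nonconstant, then $\lambda$ is continuous and has only isolated zeros.

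\begin{lemma}\label{schwarz}
The area of $U$ is finite, and the lengths of small coordinate circles around a puncture tend to zero.
\end{lemma}

\begin{proof}
On a punctured coordinate disk $0<|q|<1$ in $U$, the Schwarz--Pick lemma bounds each $\lambda_i$ by the Poincar\'e metric $|\dd q|/(|q|\log|q|^{-1})$. This metric has finite area near $q=0$, and gives the circle $|q|=\epsilon$ length $2\pi/\log\epsilon^{-1}$.
\end{proof}

\subsection*{Families with real multiplication}
The following construction is standard.

\begin{lemma}\label{family}
A nonisotrivial family $A/C$ with real multiplication by $F$ determines a nonconstant period map on some $U\subset C$, and
\[|A(C)_\tor|\leq|\Nm(2-\tr\gamma)|\]
for every nonunipotent $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Choose $U$ over which $A$ is a polarized abelian scheme, and a point $u\in U$. Let $\Lambda=H_1(A_u,\Z)$ and $V=\Lambda\otimes\Q$, and let $\Gamma$ be the image of the monodromy representation, which is $F$-linear. On the corresponding cover $\widehat U$ the homology is trivialized, and the fiber at $x$ is the torus $(V\otimes_\Q\R)/\Lambda$ with a complex structure $J_x$. We have $J_{\gamma x}=\gamma J_x\gamma^{-1}$, and $J_x$ preserves each $V_i$ because it commutes with $F$. The Riemann form $E$ of the polarization is $\Gamma$-invariant, and it is nonzero on $V_i$ because $E(v,J_xv)\neq0$ for $v\neq0$. Hence $\Gamma\subset\SL_F(V)$.

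The $(-\sqrt{-1})$-eigenline of $J_x$ in $V_i\otimes_\R\C$ is not real, and it depends holomorphically on $x$ since it is a summand of the Hodge filtration. As $\widehat U$ is connected, for a suitable basis of $V_i$ this line is spanned by $(\tau_i(x),1)$ with $\tau_i(x)\in\H$ for all $x$. This defines an equivariant map $\tau$. If $\tau$ were constant then so would be $J_x$, and $A$ would be isotrivial.

A rational section of order $k$ extends to a section of the finite \'etale cover $A[k]\to U$. Evaluation at $u$ therefore embeds $A(C)_\tor$ in the $\Gamma$-invariants of $V/\Lambda$. If $\gamma$ is not unipotent, then $\det_F(\gamma-1)=2-\tr\gamma\neq0$, and the kernel of $\gamma-1$ on $V/\Lambda$ has order $|\det_\Q(\gamma-1)|=|\Nm(2-\tr\gamma)|$.
\end{proof}

\section{Subsurfaces of $d$-gonal curves}\label{subsurfaces}

In this section and the next we fix a nonconstant period map on $U\subset C$. A \emph{subsurface} is a compact connected two-dimensional submanifold of $U$ with piecewise smooth, possibly empty, boundary.

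\begin{prop}\label{piece}
If there is a map $\pi:C\to\P^1$ of degree $d\geq1$, then there is a subsurface $\Omega$ with
\begin{equation}\label{iso}
n\cdot\length(\partial\Omega)<\area(\Omega)\leq 144n^2d.
\end{equation}
\end{prop}

\begin{proof}
It suffices to find a compact region in $C$ which satisfies \eqref{iso} and has piecewise smooth boundary lying in $U$. Indeed, by Lemma \ref{schwarz} the inequalities persist when we delete sufficiently small disks around the punctures, and they then hold for some connected component of what remains.

Put $m=36n^2d$. If $\area(U)\leq4m$, the region $C$ itself will do, so assume $\area(U)>4m$. For $S\subset\C$ let $\mu(S)=\area(U\cap\pi^{-1}S)$. The measure $\mu$ has total mass $\area(U)$, and it has an integrable density which is positive almost everywhere.

Among the closed squares of mass at least $m$ with sides parallel to the axes, choose one of smallest side. It exists because the mass of a square is continuous in its center and side, tends to zero uniformly as the side shrinks, and tends to zero when a square of bounded side goes to infinity. After an affine change of coordinate this square is $Q_1$, where $Q_t=[-t,t]^2$. No translate of $Q_1$ has mass greater than $m$, since otherwise it could be shrunk. As $Q_2$ is a union of four such translates,
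\[\mu(Q_1)=m,\qquad \mu(Q_2)\leq4m.\]

Write $\lambda=h\,|\dd\pi|$ away from a finite set. On $Y=\pi^{-1}(Q_2\smallsetminus Q_1)$ we have $\int_Y|\dd\pi|^2=12d$ and $\int_Yh^2|\dd\pi|^2\leq3m$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\[\int_1^2\length(\pi^{-1}\partial Q_t)\,\dd t=\int_Yh\,|\dd\pi|^2\leq\sqrt{12d\cdot3m}=\frac mn.\]
Thus $\length(\pi^{-1}\partial Q_t)\leq m/n$ for a set of $t\in(1,2)$ of positive measure. Choose such a $t$ for which $\partial Q_t$ avoids the branch values of $\pi$ and the images of the punctures. Since $m<\mu(Q_t)\leq4m$, the region $\pi^{-1}Q_t$ satisfies \eqref{iso}.
\end{proof}

\section{Monodromy of subsurfaces}\label{monodromy}

Let $\Omega$ be a subsurface, and put
\[a=\area(\Omega)>0,\qquad \ell=\length(\partial\Omega),\qquad r=\ell+2\sqrt a.\]
Choose a connected component $\widehat\Omega$ of its preimage in $\widehat U$, with stabilizer $\Gamma_\Omega\subset\Gamma$, so that $\Omega=\Gamma_\Omega\backslash\widehat\Omega$. This section proves the following.

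\begin{prop}\label{short}
If $a>n\ell$, then some nonunipotent element of $\Gamma_\Omega$ moves a point of $\H^n$ a distance less than $4r$.
\end{prop}

\subsection*{Invariant lines}
The hypothesis $a>n\ell$ is used to make the monodromy irreducible.

\begin{lemma}\label{stokes}
If $\Gamma_\Omega$ preserves an $F$-line in $V$, then $a\leq n\ell$.
\end{lemma}

\begin{proof}
In each factor of $\H^n$ the group $\Gamma_\Omega$ fixes a boundary point. Composing $\tau_i$ with an element of $\SL_2(\R)$ does not change $\lambda_i$, so we may assume this point is $\infty$. Then $\Gamma_\Omega$ acts by maps $z\mapsto bz+c$ with $b>0$ and $c\in\R$, and the one-form
\[\alpha_i=\frac{\dd\Real\tau_i}{\Imag\tau_i}\]
descends from $\widehat\Omega$ to $\Omega$. It satisfies $\dd\alpha_i=\lambda_i^2$ and $|\alpha_i|\leq\lambda_i$. By Stokes' theorem,
\[a=\int_\Omega\Big(\sum_i\lambda_i\Big)^2\leq n\sum_i\int_\Omega\lambda_i^2=n\sum_i\int_{\partial\Omega}\alpha_i\leq n\ell.\qedhere\]
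\end{proof}

\subsection*{Displacement bounds}
We first note that the diameter of a holomorphic image is controlled by the length of the boundary, however many components the boundary has.

\begin{lemma}\label{diameter}
Let $W\subset\widehat U$ be a compact connected set whose topological boundary $\partial W$ lies in a countable union of smooth arcs. Then
\[\dist(\tau(x),\tau(y))\leq\length(\partial W)\qquad\text{for all }x,y\in W.\]
\end{lemma}

\begin{proof}
Fix $i$ with $\tau_i(x)\neq\tau_i(y)$. Then $\tau_i$ is nonconstant, hence open. After composing it with an element of $\SL_2(\R)$, we may assume that $\tau_i(x)$ and $\tau_i(y)$ lie on the imaginary axis. Put $v=\log\Imag\tau_i$. For every $c$ between $v(x)$ and $v(y)$, the compact set $W\cap\{v=c\}$ is nonempty. A point of this set at which $\Real\tau_i$ is largest lies on $\partial W$, because $\tau_i$ is open. So $v(\partial W)$ contains every such $c$, and
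\[\dist_\H(\tau_i(x),\tau_i(y))=|v(x)-v(y)|\leq\int_{\partial W}|\dd v|\leq\int_{\partial W}\lambda_i.\]
Now sum over $i$.
\end{proof}

\begin{lemma}\label{displacement}
Suppose $\Gamma_\Omega\neq1$. For every $x\in\widehat\Omega$ there is an element $\gamma\neq1$ of $\Gamma_\Omega$ with $\dist(\tau(x),\gamma\tau(x))<2r$.
\end{lemma}

\begin{proof}
Suppose this fails at $x$, and set $f(y)=\dist(\tau(x),\tau(y))$ for $y\in\widehat U$. By the triangle inequality, $B=\widehat\Omega\cap\{f<r\}$ is disjoint from its translates by nontrivial elements of $\Gamma_\Omega$. It therefore injects into $\Omega$, and
\[\area(B)\leq a,\qquad\length(B\cap\partial\widehat\Omega)\leq\ell.\]
The function $f$ is locally Lipschitz, is smooth off a discrete set, and satisfies $|\dd f|\leq\lambda$. Almost all its level sets are smooth curves by Sard's theorem, and the coarea formula gives
\[\int_0^r\length(\widehat\Omega\cap\{f=t\})\,\dd t\leq\area(B)\leq a.\]
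The interval $(\ell+\sqrt a,r)$ has length $\sqrt a$. It therefore contains a $t$ for which the level set is smooth and $\length(\widehat\Omega\cap\{f=t\})\leq\sqrt a$.

The set $\widehat\Omega\cap\{f\leq t\}$ is compact, because $\Gamma_\Omega$ acts cocompactly on $\widehat\Omega$ and properly discontinuously on $\H^n$. Let $W$ be its connected component containing $x$. Every point of $\partial W$ lies in $B\cap\partial\widehat\Omega$ or in $\widehat\Omega\cap\{f=t\}$, so
\[\length(\partial W)\leq\ell+\sqrt a<t.\]
On the other hand, take $\gamma\neq1$ in $\Gamma_\Omega$ and a path in $\widehat\Omega$ from $x$ to $\gamma x$. Since $f(\gamma x)\geq2r>t$, the path has a first point $y$ with $f(y)=t$. Then $y\in W$ and $\dist(\tau(x),\tau(y))=t$, contradicting Lemma \ref{diameter}.
\end{proof}

\subsection*{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{short}]
By Lemma \ref{stokes}, $\Gamma_\Omega$ preserves no $F$-line, and in particular it is nontrivial. Suppose that every element of $\Gamma_\Omega$ which moves some point of $\H^n$ less than $4r$ is unipotent. A nontrivial unipotent element fixes a unique $F$-line. For each $F$-line $L\subset V$, let $O_L$ be the set of $x\in\widehat\Omega$ such that $\tau(x)$ is moved less than $2r$ by a nontrivial unipotent element of $\Gamma_\Omega$ with fixed line $L$. These sets are open in $\widehat\Omega$, and they cover it by Lemma \ref{displacement}.

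They are also pairwise disjoint. Suppose $x\in O_L\cap O_{L'}$ with $L\neq L'$, and let $\gamma,\gamma'$ be the corresponding elements. In a basis adapted to $V=L\oplus L'$,
\[\gamma=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad\gamma'=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad bc\neq0.\]
Then $\tr(\gamma\gamma')=2+bc\neq2$, although $\gamma\gamma'$ moves $\tau(x)$ less than $4r$. This is contrary to our assumption.

Since $\widehat\Omega$ is connected, exactly one $O_L$ is nonempty. But $\gamma O_L=O_{\gamma L}$ for all $\gamma\in\Gamma_\Omega$, so $\Gamma_\Omega$ preserves this line $L$, a contradiction.
\end{proof}

\section{Geometric torsion: uniformity in genus and gonality}\label{torsion}

The last two sections combine to give the monodromy element we need.

\begin{prop}\label{element}
Suppose $C$ has a map of degree $d\geq1$ to $\P^1$. For every nonconstant period map on $U\subset C$ there is an element $\gamma\in\Gamma$ with
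\[0<|\Nm(2-\tr\gamma)|<e^{338nd}.\]
\end{prop}

\begin{proof}
The subsurface given by Proposition \ref{piece} has $n\ell<a\leq144n^2d$, and hence
\[r=\ell+2\sqrt a<144nd+24n\sqrt d\leq168nd.\]
Let $\gamma$ be the element given by Proposition \ref{short}. Then $\tr\gamma\neq2$, and \eqref{trace} yields $|\Nm(2-\tr\gamma)|\leq4^ne^{2r}<e^{338nd}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{genus}]
Apply Proposition \ref{element} to the period map of Lemma \ref{family}. The resulting $\gamma$ is not unipotent, so
\[|A(C)_\tor|\leq|\Nm(2-\tr\gamma)|<e^{338nd}.\]
If $C$ has genus $g$ we may take $d\leq g+1$, and the order of $A(C)_\tor$ then divides $\lfloor e^{338n(g+1)}\rfloor!$.
\end{proof}

\begin{remark}
The constant $338$ has not been optimized, but exponential growth in $n$ is unavoidable. If $\mathcal E/\P^1$ is the Legendre family, then $\mathcal E\otimes_\Z\O_F\cong\mathcal E^n$ has $4^n$ sections killed by $2$.
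\end{remark}

\begin{remark}
The bound also holds for an isotrivial family which is not constant. In that case $\tau$ is constant, and $\Gamma\neq1$ because an abelian scheme over $U$ is determined by its variation of Hodge structure \cite[4.4.3]{deligne}. Any $\gamma\neq1$ in $\Gamma$ fixes a point of $\H^n$ and so is not unipotent. The proof of Lemma \ref{family} and \eqref{trace} then give $|A(C)_\tor|\leq4^n$.
\end{remark}

\subsection*{Hilbert modular varieties}
Let $\Lambda=\O_F\oplus\mathfrak a$ for a nonzero ideal $\mathfrak a\subset\O_F$, and let $\Gamma_1(\n)\subset\SL(\Lambda)$ be the stabilizer of the class of $(1,0)$ in $\Lambda/\n\Lambda$. Every element of $\Gamma_1(\n)$ has trace congruent to $2$ modulo $\n$. By definition $X_1(\n)=\Gamma_1(\n)\backslash\H^n$, and $X_1(\n)^*$ is obtained from it by adding finitely many points.

\begin{proof}[Proof of Theorem \ref{modular}]
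We may assume $\Nm(\n)>4^n$. A nonzero element of $\n$ has norm at least $\Nm(\n)$ in absolute value. By \eqref{trace}, an element of $\Gamma_1(\n)$ with a fixed point in $\H^n$ is therefore unipotent, and hence trivial. So $\H^n\to X_1(\n)$ is a Galois covering with group $\Gamma_1(\n)$.

Given a nonconstant map $C\to X_1(\n)^*$, let $U$ be the preimage of $X_1(\n)$. A connected component of the pullback of this covering to $U$ gives a nonconstant period map with $\Gamma\subset\Gamma_1(\n)$. For $\gamma$ as in Proposition \ref{element} we have $0\neq2-\tr\gamma\in\n$, and so $\Nm(\n)\leq|\Nm(2-\tr\gamma)|<e^{338nd}$.
\end{proof}

\begin{thebibliography}{Mem26}

\bibitem[Abr96]{abr}
D.~Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), no.~20, 1005--1011.

\bibitem[Ahl35]{ahlfors}
L.~Ahlfors, \emph{Zur Theorie der \"Uberlagerungsfl\"achen}, Acta Math. \textbf{65} (1935), 157--194.

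\bibitem[BT18]{BT}
B.~Bakker and J.~Tsimerman, \emph{The geometric torsion conjecture for abelian varieties with real multiplication}, J. Differential Geom. \textbf{109} (2018), 379--409; arXiv:1504.02090. Section numbers refer to the 2015 preprint.

\bibitem[Bro78]{brody}
R.~Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem[Del71]{deligne}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[GG26]{GG}
Z.~Gao and K.~Gu, \emph{Uniformity in rational torsion and small points on abelian varieties}, arXiv:2608.22285.

\bibitem[Gro83]{gromov}
M.~Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[Hua26]{huang}
C.~Huang, \emph{Differential algebra and rational torsion points on abelian varieties}, arXiv:2612.08671.

\bibitem[HT12]{HT}
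J.-M.~Hwang and W.-K.~To, \emph{Injectivity radius and gonality of a compact Riemann surface}, Amer. J. Math. \textbf{134} (2012), 259--283.

\bibitem[Kor93]{korevaar}
N.~Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. \textbf{37} (1993), 73--93.

\bibitem[LY82]{liyau}
P.~Li and S.-T.~Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem[LY26]{LY}
N.~Looper and J.~W.~Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

\bibitem[Maz77]{mazur}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem[Mem26]{mem}
S.~Memariansorkhabi, \emph{Sparsity of rational points on torsion level covers of Hilbert modular varieties}, arXiv:2609.30033.

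\bibitem[Mer96]{merel}
L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\end{thebibliography}

\end{document}
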